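# An explicit characterization of impossibility domains with any number of positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirousis, Kolaitis and Livieratos proved that a domain admits non-dictatorial supportive aggregation if and only if it has a non-dictatorial binary aggregator, a majority aggregator, or a minority aggregator. We replace this by an explicit criterion on the domain itself, valid for arbitrary sets of positions. Such a criterion was known only for at most three positions per issue. The new condition is local for three positions and provably non-local for four. We also show that recognizing possibility domains is NL-complete. If supportiveness is weakened to unanimity, the problem is NP-complete, already for three positions.

## 1. Introduction

A *domain* is a set $X\subseteq X_1\times\dots\times X_m$ whose $j$-th projection is $X_j$, with $|X_j|\ge2$. The indices are *issues*, the elements of $X_j$ are *positions*, and the elements of $X$ are *rows*. The sets $X_j$ may be infinite, except in statements about complexity.

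An $n$-ary *Paretian aggregator* is a tuple $f=(f_1,\dots,f_m)$ of maps $f_j:X_j^n\to X_j$ with $f_j(a,\dots,a)=a$ which, applied issue by issue, sends any $n$ rows to a row. It is *supportive* if always $f_j(a_1,\dots,a_n)\in\{a_1,\dots,a_n\}$. It is *dictatorial* if all the $f_j$ are the projection onto the same argument. A *majority aggregator* is a supportive ternary aggregator with $f_j(a,a,b)=f_j(a,b,a)=f_j(b,a,a)=a$. A *minority aggregator* returns $b$ instead.

$X$ is a *possibility domain* if it has a non-dictatorial supportive aggregator, and an *impossibility domain* otherwise. *Paretian possibility domains* are defined in the same way using Paretian aggregators.

$X$ is *Boolean* if all $|X_j|=2$, and *Boolean affine* if it is moreover an affine subspace of $\mathbb F_2^m$. Put $R_{jk}=\{(x_j,x_k):x\in X\}$. The domain is *2-decomposable* if it contains every vector $x$ with $(x_j,x_k)\in R_{jk}$ for all $j,k$.

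### Previous results

- Dokow and Holzman [2] proved that a Boolean domain is an impossibility domain if and only if it is totally blocked (defined below) and not affine.
- For non-Boolean domains they proved [3] that total blockedness is necessary for impossibility, and is sufficient if $X$ is "multiply constrained", in particular if $X$ is not 2-decomposable. They obtained a full characterization for three positions, but not for four or more.
- Szegedy and Xu [12] showed that it suffices to examine aggregators for three voters. In the non-Boolean Paretian case their bound is the number of positions.
- Kirousis, Kolaitis and Livieratos [7, Theorem 1] sharpened the supportive result to the theorem quoted in the abstract. They later showed [8] that possibility domains can be recognized in polynomial time, and in NL in the Boolean case.

The general results of [7, 12] characterize the existence of aggregators by the existence of other aggregators. Filmus [4] points out the contrast between such a reduction to a base case and the explicit criteria of Dokow and Holzman.

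### Two digraphs

The **pair digraph** $P(X)$ has vertices $(j;a,b)$ with $a\ne b$ in $X_j$. For rows $x,y$ that differ at both $j$ and $k$, it has the arc
$$(j;x_j,y_j)\to(k;x_k,y_k)$$
if no row $z\in\prod_i\{x_i,y_i\}$ has $z_j=x_j$ and $z_k=y_k$. We call $X$ *totally blocked* if $P(X)$ is strongly connected. This agrees with the definition in [3], by Lemma 4 below and [7, Theorem 3].

The **triple digraph** $T(X)$ has vertices $(j;a\mid b,c)$ with $a,b,c\in X_j$ and $a\notin\{b,c\}$. It has the arc $(j;a\mid b,c)\to(k;a'\mid b',c')$ if
$$(a,a'),(b,b'),(c,c')\in R_{jk}\quad\text{and}\quad(a,b'),(a,c')\notin R_{jk}.\tag{1}$$
Condition (1) already implies $a\notin\{b,c\}$ and $a'\notin\{b',c'\}$.

A vertex is *terminal* if $b=c$. It is *outvoted* if it has a directed path, possibly of length zero, to a terminal vertex. This property is symmetric in $b$ and $c$. Three distinct positions $a,b,c\in X_j$ form a **blocked triple** if $(j;a\mid b,c)$, $(j;b\mid a,c)$ and $(j;c\mid a,b)$ are all outvoted.

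### Results

**Theorem 1.** *A domain $X$ is an impossibility domain if and only if all of the following hold:*

1. *$X$ is totally blocked;*
2. *$X$ is not Boolean affine;*
3. *$X$ is not 2-decomposable, or $X$ has a blocked triple.*

*Moreover, a totally blocked possibility domain is of exactly one of two kinds.*

- *It is Boolean affine. Its aggregators are exactly the parities of odd sets of voters.*
- *It is non-Boolean, 2-decomposable and has no blocked triple. Each supportive aggregator decides all two-valued columns, on all issues, by a single monotone self-dual Boolean function, and every such function occurs.*

In particular, the minority alternative in the theorem of [7] can be deleted as soon as one issue has three positions. Section 3 gives one explicit rule that is a majority aggregator whenever any exists.

The next theorem shows what changes at four positions. A *fibre* in $X_j$ is a set of the form $\{a:(a,q)\in R_{jk}\}$, for an issue $k$ and a position $q\in X_k$.

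**Theorem 2.**

*(a) If all $|X_j|\le3$, a triple is blocked if and only if each of its three two-element subsets is a fibre.*

*(b) Every finite domain $Y$ with at least two issues is a projection of a totally blocked domain $Y^+$, whose additional issues have three positions, such that $Y^+$ is a possibility domain if and only if $Y$ has a majority aggregator.*

*(c) For every $N$ there is a totally blocked, 2-decomposable impossibility domain, with at most four positions per issue, all of whose projections onto at most $N$ issues have majority aggregators.*

A blocked triple witnessed by paths of length at most $\ell$ survives in a projection onto at most $3\ell+1$ issues. So paths of length one suffice for three positions, whereas no bounded length suffices for four. The three-position case was already settled in [3], and part (a) is included for this contrast.

**Theorem 3.** *Let the input be a finite domain, given as a list of rows.*

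*(a) Recognizing possibility domains is NL-complete. The problem is NL-hard for Boolean domains. It is also NL-hard for totally blocked, 2-decomposable domains with at most four positions per issue.*

*(b) Recognizing Paretian possibility domains is NP-complete, even with at most three positions per issue.*

By (b), Paretian impossibility has no characterization by polynomially checkable obstructions unless NP = coNP. For two positions, Paretian and supportive aggregators coincide.

**Sources of the methods.** The use of Post's lattice and the substitution in Lemma 5(i) come from [7], building on [3, 12]. The pair digraph follows [8]. Blocked triples are the multi-sorted form of the *permutable triples* of Hell and Rafiey, and Lemma 7 adapts their argument for digraphs [5, Theorem 4.2]. Corollary 6 is an instance of a theorem of Pouzet, Rosenberg and Stone [11] and is not claimed as new. What is new is the criterion of Theorem 1, Theorem 2(b,c), and Theorem 3.

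## 2. Binary aggregators and their absence

**Lemma 4.** *$X$ has a non-dictatorial supportive binary aggregator if and only if $P(X)$ is not strongly connected.*

*Proof.* Tuples $f$ of supportive binary operations correspond bijectively to vertex sets
$$S=\{(j;a,b):f_j(a,b)=a\}.$$
The two dictatorships correspond to the empty set and the full set. It therefore suffices to show that $f$ is an aggregator if and only if no arc leaves $S$.

If $f$ is an aggregator, then taking $z=f(x,y)$ in the definition of an arc shows that no arc leaves $S$.

Conversely, suppose no arc leaves $S$. Let $x,y$ be rows and $D=\{j:x_j\neq y_j\}$. For $U\subseteq D$, let $z^U$ agree with $x$ on $U$ and with $y$ elsewhere. Call $U$ *feasible* if $z^U\in X$. Both $\emptyset$ and $D$ are feasible. We must show that $W=\{j\in D:(j;x_j,y_j)\in S\}$ is feasible.

Let $V$ be a maximal feasible subset of $W$, and suppose $j\in W\setminus V$. Let $U$ be a minimal feasible set containing $V\cup\{j\}$. By maximality of $V$, there is $k\in U\setminus W$. By minimality of $U$, the only row in $\prod_i\{z^U_i,z^V_i\}$ with $j$-th entry $x_j$ is $z^U$. So the rows $z^U,z^V$ give an arc $(j;x_j,y_j)\to(k;x_k,y_k)$ leaving $S$, a contradiction. Hence $V=W$. ∎

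Let $\mathcal K$ be either the class of all supportive aggregators of $X$ or the class of all Paretian ones. It contains the projections and is closed under composition.

Suppose that every binary member of $\mathcal K$ is dictatorial. Then each $n$-ary $f\in\mathcal K$ determines a Boolean function $\chi_f$ by
$$f(x_{s_1},\dots,x_{s_n})=x_{\chi_f(s)}\qquad(s\in\{0,1\}^n,\ x_0,x_1\in X),$$
because the left side is a binary member of $\mathcal K$ for each fixed $s$. Thus $\chi_f$ describes every $f_j$ on all columns with at most two values.

The function $\chi_f$ is idempotent, and exchanging $x_0$ and $x_1$ shows that it is self-dual. The map $f\mapsto\chi_f$ preserves projections and composition. Hence $\mathcal C=\{\chi_f:f\in\mathcal K\}$ is a clone. By Post [10], there are exactly four clones of idempotent self-dual Boolean functions:

- the projections;
- the parities of odd sets of variables, generated by $x\oplus y\oplus z$;
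- the monotone self-dual functions, generated by ternary majority;
- all idempotent self-dual functions.

**Lemma 5.** *Suppose every binary member of $\mathcal K$ is dictatorial.*

*(i) If $\chi_f$ is a projection, then $f$ is the same projection.*

*(ii) If $\mathcal C$ contains ternary parity, then the $X_j$ can be made into elementary abelian 2-groups so that $X$ is a subgroup of their product. In the supportive case, $X$ is Boolean affine.*

*(iii) In the Paretian case, or if $X$ is Boolean, $\mathcal C$ does not contain majority.*

*Proof.* (i) We use induction on the arity $n$. The case $n\le2$ is clear. Let $n\geq3$ and assume $\chi_f$ is the first projection. Applying the induction hypothesis after identifying two variables gives, for every issue $k$,
$$f_k(u_1,\dots,u_n)=u_1\quad\text{whenever two of the }u_i\text{ coincide.}\tag{2}$$

Suppose $f_j(a_1,\dots,a_n)\ne a_1$. Then the $a_i$ are distinct. In the supportive case, renumber voters $2,\dots,n$ so that this value is $a_2$. Choose rows $e^3,\dots,e^n$ with $e^i_j=a_i$, and put
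$$g(x,y)=f(x,y,e^3,\dots,e^n).$$
By (2), $g$ is a Paretian aggregator and $g_j(a_1,a_3)=a_1$. Also $g_j(a_1,a_2)\ne a_1$. So $g$ is non-dictatorial, which is a contradiction in the Paretian case.

In the supportive case, put $h(x,y)=g(x,g(x,y))$. If $g_k(u,v)=v$, then $h_k(u,v)=v$. Otherwise $g_k(u,v)\in\{u,e^3_k,\dots,e^n_k\}$, and (2) gives $h_k(u,v)=u$. So $h$ is a supportive aggregator. It is non-dictatorial, since $h_j(a_1,a_2)=a_2$ and $h_j(a_1,a_3)=a_1$. This is again a contradiction.

(ii) Let $\chi_p$ be ternary parity. The following identities hold for parity, so by (i) they hold for $p$:
$$p(p(x,y,z),y,z)=x=p(p(y,x,z),y,z),$$
$$p\big(p(p(x,y,w),z,w),y,z\big)=x=p\big(p(x,p(y,z,w),w),y,z\big).$$
The first equality says that $u\mapsto p(u,y,z)$ is an involution, and so is injective. Cancelling it gives
$$p(x,y,z)=p(y,x,z),\qquad p(p(x,y,w),z,w)=p(x,p(y,z,w),w).$$

Fix a row $e$ and define $a+b=p_j(a,b,e_j)$ on $X_j$. This operation is commutative and associative, with $a+e_j=a$ and $a+a=e_j$. The set $X$ is closed under it, which proves the first assertion.

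If $a,b,e_j$ are distinct, then $a+b\notin\{a,b,e_j\}$. So if $p$ is supportive, every $X_j$ has two elements.

(iii) Let $\chi_p$ be majority and let $e$ be a row. Then $g(x,y)=p(x,y,e)$ is a Paretian aggregator, and it is supportive if $X$ is Boolean. It is non-dictatorial because $g_j(a,e_j)=g_j(e_j,a)=e_j$ for all $a$. ∎

**Corollary 6.** *$X$ is a Paretian possibility domain if and only if it has a non-dictatorial binary Paretian aggregator, or is a subgroup of $\prod_j X_j$ for some elementary abelian 2-group structures on the $X_j$.*

*Proof.* Necessity follows from Lemma 5 and Post's list. For a subgroup, $x+y+z$ is a non-dictatorial Paretian aggregator. ∎

## 3. Majority aggregators and the proof of Theorem 1

In a column $(a_1,a_2,a_3)\in X_j^3$, call voter $p$ *outvoted* if $(j;a_p\mid a_q,a_r)$ is an outvoted vertex of $T(X)$, where $\{p,q,r\}=\{1,2,3\}$. A voter who agrees with another voter is never outvoted. A lone dissenter against two equal votes always is.

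If $X$ has no blocked triple, we can therefore define
$$\mu_j(a_1,a_2,a_3)=\text{the position of the first voter who is not outvoted.}$$
Each $\mu_j$ is supportive and satisfies the majority identities.

**Lemma 7.** *$X$ has a majority aggregator if and only if it is 2-decomposable and has no blocked triple. In that case $\mu$ is a majority aggregator.*

*Proof.* Let $f$ be a majority aggregator. Then 2-decomposability follows by the argument of Baker and Pixley [1]. Suppose $(x_j,x_k)\in R_{jk}$ for all $j,k$. We show by induction on $|K|$ that $x$ agrees with some row on every set $K$ of issues. For $|K|\geq3$, choose distinct $k_1,k_2,k_3\in K$ and rows agreeing with $x$ on the three sets $K\setminus\{k_i\}$. Their image under $f$ agrees with $x$ on $K$.

Next suppose $f_j(a,b,c)=a$ and (1) holds. Then $(a,f_k(a',b',c'))\in R_{jk}$, so supportiveness forces $f_k(a',b',c')=a'$. Along a path to a terminal vertex, this would contradict the majority identities. The same argument applies to the other two voters. Thus $f$ never returns the position of an outvoted voter, and there is no blocked triple.

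Conversely, suppose $X$ is 2-decomposable and has no blocked triple. It suffices to show that $\mu$ preserves each $R_{jk}$. Let $(a_i,b_i)\in R_{jk}$ for $i=1,2,3$. Let $p$ and $q$ be the first voters not outvoted in the columns $a$ and $b$, respectively.

Suppose $(a_p,b_q)\notin R_{jk}$. Then $p\ne q$, and after exchanging the two issues if necessary, $p<q$. Let $r$ be the third voter.

- If $(a_p,b_r)\in R_{jk}$, there is an arc $(k;b_q\mid b_p,b_r)\to(j;a_q\mid a_p,a_p)$. So $q$ is outvoted in $b$, a contradiction.
- If $(a_p,b_r)\notin R_{jk}$, there is an arc $(j;a_p\mid a_q,a_r)\to(k;b_p\mid b_q,b_r)$. Since $p<q$, voter $p$ is outvoted in $b$. So $p$ is outvoted in $a$, a contradiction. ∎

**Proof of Theorem 1.** If condition 1, 2 or 3 fails, a non-dictatorial supportive aggregator is supplied by Lemma 4, by ternary parity, or by Lemma 7, respectively.

Now let $X$ be a totally blocked possibility domain. By Lemma 4, Lemma 5 applies to its supportive aggregators. By (i), $\mathcal C$ contains a non-projection. By (ii) and (iii), it does not contain both parity and majority. Post's list leaves two cases.

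If $\mathcal C$ consists of the odd parities, then $X$ is Boolean affine by (ii), and each aggregator $f$ is determined by $\chi_f$.

If $\mathcal C$ consists of the monotone self-dual functions, then $X$ has a majority aggregator. It is non-Boolean by (iii), and it is 2-decomposable with no blocked triple by Lemma 7.

So condition 2 or 3 fails, and the two cases are as described in the theorem. ∎

## 4. Proof of Theorem 2

### Part (a)

Assume all $|X_j|\le3$. A non-terminal vertex $(j;a\mid b,c)$ then has $X_j=\{a,b,c\}$. By (1), it has an arc to a terminal vertex if and only if $\{b,c\}$ is a fibre. So it suffices to show that shortest paths to the set of terminal vertices have length at most one.

Suppose not. Then some shortest path ends with
$$(j;a\mid b,c)\to(k;a'\mid b',c')\to(l;q'\mid q,q),$$
where the first two vertices are non-terminal. Every row $x$ with $x_l=q$ has $x_k\in\{b',c'\}$, and hence $x_j\in\{b,c\}$. Choose rows $y,z$ with $y_l=z_l=q$, $y_k=b'$ and $z_k=c'$.

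- If $y_j\ne z_j$, then $\{b,c\}$ is the fibre over $q\in X_l$.
- If $y_j=z_j=b$, then it is the fibre over $c'\in X_k$.
- If $y_j=z_j=c$, then it is the fibre over $b'\in X_k$.

In each case the path can be shortened, a contradiction. ∎

### Part (b)

We use the following observation here and in Section 5.

> **(O)** Let $A_u,B_u$ be statements indexed by a set with at least three elements. Suppose that exactly one of $A_u,B_v$ holds whenever $u\ne v$. Then either all $A_u$ hold and no $B_u$ holds, or the reverse.

Indeed, $A_u$ and $A_{u'}$ are both equivalent to $\neg B_v$ for any $v\notin\{u,u'\}$.

Let $F=\{(j,a):a\in Y_j\}$, and call its elements *flags*. There are at least four. For each two-element set $E\subseteq F$, add an issue with positions $E\cup\{\bot\}$. For $w\in F\cup\{\bot\}$, put $w_E=w$ if $w\in E$ and $w_E=\bot$ otherwise. The vector $(w_E)_E$ determines $w$. Write $(y;w)$ for $(y,(w_E)_E)$, and define
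$$Y^+=\{(y;w):y\in Y,\text{ and }w=\bot\text{ or }w=(j,y_j)\text{ for some }j\}.$$
This domain is non-Boolean and projects onto $Y$.

*$Y^+$ is totally blocked.* Let $g$ be a supportive binary aggregator. It induces an operation $\gamma$ on $F\cup\{\bot\}$ with $\gamma(u,v)_E=g_E(u_E,v_E)$. Let $u,v,t$ be distinct flags.

- Issue $\{u,v\}$ shows that $\gamma(u,v)\in\{u,v\}$.
- Issue $\{u,t\}$ shows that $\gamma(u,v)=u$ if and only if $\gamma(u,\bot)=u$.
- Issue $\{v,t\}$ shows that $\gamma(u,v)=v$ if and only if $\gamma(\bot,v)=v$.

By (O), after exchanging the voters if necessary, we have $\gamma(u,\bot)=\gamma(u,v)=u$ and $\gamma(\bot,v)\ne v$ for all distinct flags $u,v$. So every $g_E$ is the first projection.

Given $a,b\in Y_j$, apply $g$ to rows $(y;(j,a))$ and $(y';\bot)$ with $y'_j=b$. The result carries the flag $(j,a)$, so $g_j(a,b)=a$. Thus $g$ is dictatorial, and Lemma 4 applies.

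*The equivalence.* If $Y^+$ is a possibility domain, it has a majority aggregator by Theorem 1 and Lemma 7. This restricts to a majority aggregator of $Y$.

Conversely, let $f$ be a majority aggregator of $Y$. On each new issue, return the repeated value if there is one, and $\bot$ otherwise. This is supportive, because three distinct positions include $\bot$. On three rows, the new coordinates of the output encode the flag carried by at least two of them, or $\bot$ if there is no such flag. If that flag is $(j,a)$, then two of the rows have $j$-th entry $a$, so $f_j$ returns $a$. Hence the output lies in $Y^+$. ∎

We record two more properties. First, $Y^+$ is computable from $Y$ in logarithmic space.

Second, *if $Y$ is 2-decomposable, so is $Y^+$.* Take a vector consistent with all binary projections of $Y^+$. Its old coordinates form a row $y\in Y$. If all its new coordinates are $\bot$, it is $(y;\bot)$. If some new coordinate equals a flag $u=(j,a)$, pairwise consistency forces $y_j=a$ and forces each new coordinate $E$ to equal $u_E$. The vector is then the row $(y;u)$.

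### A domain that encodes reachability

Let $G$ be a digraph whose underlying graph is simple and triangle-free, and let $s\ne t$ be vertices. Attach new pendant vertices $s'$ to $s$ and $t'$ to $t$. The issues are the vertices. Those of $G$ have positions $\{0,a,b,c\}$, while $s'$ and $t'$ have positions $\{0,1\}$.

Let $Y_G$ consist of the vectors in which any two nonzero entries lie at adjacent vertices and form an *allowed pair*:
$$(x_u,x_v)\in\{aa,ba,bb,cc\}\quad\text{for an arc }u\to v,$$
$$(x_s,x_{s'})\in\{a1,c1\},\qquad(x_t,x_{t'})\in\{b1,c1\}.$$
This domain is defined by constraints on pairs, so it is 2-decomposable. Every row has at most two nonzero entries, so the rows can be listed in logarithmic space. Every allowed pair, and every single entry, extends by zeros to a row.

**Lemma 8.** *$Y_G$ has a majority aggregator if and only if $G$ has no directed path from $s$ to $t$.*

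*Proof.* Let $f$ be a majority aggregator, and put $\sigma(v)=f_v(a,b,c)\in\{a,b,c\}$.

- At $(s,s')$, the pairs $a1,b0,c1$ give $\sigma(s)\ne b$.
- At $(t,t')$, the pairs $a0,b1,c1$ give $\sigma(t)\ne a$.
- At an arc $u\to v$, the pairs $aa,ba,cc$ give $\sigma(u)\ne c$.
- At an arc $u\to v$, the pairs $aa,bb,cc$ show that $\sigma(u)=a$ implies $\sigma(v)=a$.

A path from $s$ to $t$ would force $\sigma(s)=a$ and then $\sigma(t)=a$, which is impossible.

Conversely, suppose there is no such path. Put $\sigma(v)=a$ if $v$ is reachable from $s$, and $\sigma(v)=b$ otherwise. Let $f_v$ return the repeated value if there is one. On three distinct values, let it return $0$ if $0$ is among them, and $\sigma(v)$ otherwise. A nonzero output thus comes either from a repeated value or from a *rainbow* column, meaning a permutation of $(a,b,c)$.

Apply $f$ to three rows, and consider two issues with nonzero outputs. If both outputs are repeated values, they occur together in one of the rows, so they form an allowed pair. Otherwise one column is rainbow. Then some row is nonzero at both issues, so the issues are adjacent. There are two cases.

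*Exactly one column is rainbow.* The repeated value in the other column forms allowed pairs with two of $a,b,c$. If it is $a$ at the head of an arc or $b$ at the tail, its partners are $a,b$. If it is $1$ at $s'$, they are $a,c$. If it is $1$ at $t'$, they are $b,c$. There are no other possibilities. In each case the value of $\sigma$ at the rainbow issue is a partner, since $\sigma(s)=a$ and $\sigma(t)=b$.

*Both columns are rainbow.* The issues form an arc $u\to v$, and $(\sigma(u),\sigma(v))\in\{aa,ba,bb\}$ is allowed. ∎

### Part (c)

Let $G$ be the directed path $s=v_0\to\dots\to v_{N+1}=t$. By Lemma 8 and part (b), $Y_G^+$ is a totally blocked impossibility domain. It is 2-decomposable and has at most four positions per issue.

Any set of at most $N$ issues omits some $v_i$ with $0\le i\le N$. Put $\sigma=a$ on $v_0,\dots,v_i$ and $\sigma=b$ on the rest of the path. Define $f$ from $\sigma$ as in Lemma 8, and extend it to the new issues as in part (b).

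The verification in Lemma 8 can now fail only at the arc $v_i\to v_{i+1}$, when both columns are rainbow. In that event the output carries no flag of issue $v_i$, since such a flag requires a repeated value. Changing the output at $v_i$ to $0$ therefore gives a row of $Y_G^+$, and this change does not affect the projection. So $f$ induces a majority aggregator of the projection. ∎

## 5. Proof of Theorem 3

We use the Immerman–Szelepcsényi theorem NL = coNL [6]. It implies that directed non-reachability is NL-complete, and that deterministic logarithmic space with an NL oracle equals NL.

### Upper bounds

Both $P(X)$ and $T(X)$ are computable in logarithmic space. With a reachability oracle we can therefore test total blockedness, test for blocked triples, and evaluate $\mu$. By Theorem 1 and Lemma 7, $X$ is a possibility domain exactly when one of the following holds:

- $X$ is not totally blocked;
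- $X$ is Boolean and closed under ternary parity;
- $X$ has no blocked triple and is closed under $\mu$.

Closure is checked by running through all triples of rows. So the supportive problem is in NL.

By Corollary 6, Paretian possibility is witnessed by an aggregator of arity at most three. Its tables have polynomial size and can be checked in polynomial time. So the Paretian problem is in NP.

### NL-hardness for totally blocked domains

Given $(G,s,t)$ with $s\neq t$, delete loops and subdivide every arc twice. The underlying graph becomes simple and triangle-free. The domain $Y_G^+$ is totally blocked and 2-decomposable, with at most four positions per issue. By Lemma 8 and Theorem 2(b), it is a possibility domain if and only if $t$ is not reachable from $s$.

### A labelling lemma

The remaining two reductions use the same device.

**Lemma 9.** *Let a domain $B$ be the union of nonempty sets $B_1,\dots,B_r$, where $r\ge3$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the unit vectors of $\{0,1\}^r$, and put*
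$$X=\{(\varepsilon_i,x):1\le i\le r,\ x\in B_i\}.$$
*Then $X$ is a Paretian possibility domain if and only if there is a tuple $f$ of idempotent binary operations on the issues of $B$, not all equal to the first projection, such that*
$$f(x,y)\in B_i\quad\text{for all }i,\ x\in B_i,\ y\in B.\tag{3}$$

*Proof.* Given $f$, extend it by the first projection on the $r$ label issues. The result is a non-dictatorial Paretian aggregator.

Conversely, suppose $X$ is a Paretian possibility domain. Since $\varepsilon_1\oplus\varepsilon_2\oplus\varepsilon_3$ is not a unit vector, the subgroup case of Corollary 6 is excluded. So $X$ has a non-dictatorial binary Paretian aggregator $g$.

Applying $g$ to rows with labels $\varepsilon_i\ne\varepsilon_k$ shows that exactly one of $g_i(1,0)=1$ and $g_k(0,1)=1$ holds. By (O), after exchanging the voters if necessary, $g$ is the first projection on all label issues. Its remaining components give $f$. ∎

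### NL-hardness for Boolean domains

It is NL-hard to decide whether a digraph $(V,A)$ has a nonempty vertex set that avoids a given vertex $t$ and has no outgoing arc. To see this, add arcs from all vertices to $s$ in an instance of non-reachability. Such a set then exists if and only if $s$ does not reach $t$. By deleting loops and subdividing arcs, we may assume the underlying graph is simple.

Take $V\cup A$ as the set of Boolean issues, and identify vectors with subsets. For an arc $e=(u,v)$, put $\Delta_e=\{u,v,e\}$. Two such triples share at most one element.

Let $B_1$ consist of $\emptyset$, all singletons, and the sets $\{u,e\}$ and $\Delta_e$ for every arc $e=(u,v)$. Let $B_2=\{\emptyset\}$ and $B_3=\{\{t\}\}$. Thus $B=B_1$.

Condition (3) for $B_2$ says that $f_j(0,1)=0$ for every $j$. So each $f_j$ is either the first projection or conjunction. If $S$ is the set of conjunction issues, then
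$$f(x,y)=x\setminus(S\setminus y).$$
Condition (3) for $B_3$ says that $t\notin S$. We claim that (3) for $B_1$ is equivalent to
$$S\cap\{u,e\}\ne\emptyset\ \Longrightarrow\ \Delta_e\subseteq S\qquad\text{for every arc }e=(u,v).\tag{4}$$

Suppose (4) fails at $e$, and pick $i\in S\cap\{u,e\}$. The set $y=(S\cap\Delta_e)\setminus\{i\}$ has at most one element, so $y\in B$. But $f(\Delta_e,y)=\Delta_e\setminus\{i\}\notin B_1$.

Suppose (4) holds. Since $f(x,y)\subseteq x$, only the case $x=\Delta_e$ needs checking. If $S\cap\Delta_e\subseteq\{v\}$, the output is $\Delta_e$ or $\{u,e\}$. Otherwise the output is $\Delta_e\cap y$, which equals $y$ or has at most one element. This proves the claim.

If $S$ is nonempty, avoids $t$ and satisfies (4), then $S\cap V$ is nonempty, avoids $t$ and has no outgoing arc. Conversely, such a vertex set, together with all arcs whose tails it contains, is a valid $S$. The domain given by Lemma 9 is Boolean, so its Paretian aggregators are supportive. This completes the proof of Theorem 3(a).

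### NP-hardness in the Paretian case

We reduce from 2-colourability of 3-uniform hypergraphs $(V,E)$, which is NP-complete [9]. Adding an edge that contains a fresh vertex does not affect colourability. We may therefore assume the hypergraph is connected and has at least two edges.

Each vertex is an issue with positions $\{0,1,*\}$, and each edge is an issue with positions $\{0,*\}$. For an edge $e$, write $x_e$ for the entry at issue $e$, and $x|_e$ for the triple of entries at its vertices. Apply Lemma 9 to the following sets.

- For $b\in\{0,1\}$, the set $Z_b$ consists of the vectors that equal $b$ at every vertex and equal $*$ at no more than one edge.
- For $e\in E$, the set $B_e$ consists of the vectors that are $0$ outside issue $e$ and its three vertices, and satisfy one of these two conditions:
  - $x_e=*$, and $x|_e$ is $(*,*,*)$ or a non-constant element of $\{0,1\}^3$;
  - $x_e=0$ and $x|_e\ne(*,*,*)$.

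The resulting domain has $O(|E|)$ rows and at most three positions per issue. Every vector $y$ in the union $B$ satisfies, for every edge $e$:

(α) if $y|_e=(*,*,*)$, then $y_e=*$;

(β) if $y_e=*$, then $y|_e$ has either three stars or none.

We show that a tuple $f$ as in Lemma 9 exists if and only if the hypergraph is 2-colourable.

*From a colouring to $f$.* Let $\tau:V\to\{0,1\}$ be a proper colouring, and put $\tau(e)=0$ for all edges. Define
$$f_j(p,q)=\begin{cases}\tau(j)&\text{if }p=*\text{ and }q\ne*,\\ p&\text{otherwise.}\end{cases}$$
These operations are idempotent and differ from the first projection.

Let $z=f(x,y)$. Then $z$ keeps every non-star entry of $x$, and has a star exactly where both $x$ and $y$ do. So (3) holds for $Z_0$ and $Z_1$.

Now let $x\in B_e$. If $z_e=0$, then $z|_e\ne(*,*,*)$, by (α) applied to $x$ and $y$. If $z_e=*$, then $x_e=y_e=*$. In that case either $x|_e$ is a non-constant Boolean triple and $z|_e=x|_e$, or $x|_e=(*,*,*)$ and (β) shows that $z|_e$ is $(*,*,*)$ or $\tau|_e$. In all cases $z\in B_e$.

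*From $f$ to a colouring.* Condition (3) for $Z_b$ forces $f_v(b,\cdot)=b$ at every vertex $v$. Condition (3) for any $B_{e'}$ with $e'\ne e$ forces $f_e(0,\cdot)=0$. Since $f$ is not the first projection, $f_j(*,b)\ne*$ for some issue $j$ and some $b\in\{0,1\}$.

Let $x^e\in B_e$ be the vector with four stars. If $j$ is an edge $e$, then $b=0$. Apply $f$ to $x^e$ and the zero vector. The result lies in $B_e$ and has entry $0$ at $e$, so $f_v(*,0)\ne*$ for some $v\in e$. We may therefore take $j$ to be a vertex.

Put $\tau(v)=f_v(*,b)$ for all $v\in V$. For each edge $e$, apply $f$ to $x^e$ and the vector $y\in Z_b$ with $y_e=*$. The result lies in $B_e$ and has a star at $e$. Hence $\tau|_e$ is either $(*,*,*)$ or a non-constant Boolean triple. Since $\tau(j)\ne*$ and the hypergraph is connected, the second alternative holds for every edge. So $\tau$ is a proper 2-colouring. This proves Theorem 3(b). ∎
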